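\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{case}{Case}

\begin{document}
\title{The multicolor Ramsey numbers of paths and even cycles\\ for five to ten colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-color Ramsey numbers of the path $P_n$ and of the even cycle $C_n$ have been conjectured to be $(k-1+o(1))n$ for $k\ge3$. This is known for three colors, while for more colors the best published upper bound is $(k-\frac12+o(1))n$, due to Knierim and Su. We prove the conjecture for every $k$ with $5\le k\le10$. The main tool is an inequality for the trace of a matrix that records how the components of different colors overlap.
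\end{abstract}

\section{Introduction}

By Ramsey's theorem~\cite{Ramsey}, for every graph $H$ and every $k$ there is a least integer $R_k(H)$ such that each $k$-coloring of the edges of the complete graph on $R_k(H)$ vertices contains a monochromatic copy of $H$. We consider the path $P_n$ and the even cycle $C_n$ on $n$ vertices, with $k$ fixed and $n$ large.

Gerencs\'er and Gy\'arf\'as~\cite{GG} found $R_2(P_n)$ in 1967. Three colors took another forty years. Figaj and \L uczak~\cite{FL} showed that both numbers are $(2+o(1))n$, and the exact values for large $n$ were obtained in~\cite{GRSS,BS}. These proofs follow an idea of \L uczak~\cite{L}: by the regularity lemma it suffices to find a large monochromatic \emph{connected matching}, that is, a matching inside one component of a color class.

For general $k$, a construction of Sun, Yang, Xu and Li~\cite{SYXL}, adapted to paths in~\cite{DJR}, gives
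\begin{equation}\label{eq:lower}
R_k(P_n)\ge 2(k-1)(\lfloor n/2\rfloor-1)+1 .
\end{equation}
When $k-1$ is a prime power, affine planes give a very different coloring of about the same order. The Erd\H{o}s--Gallai theorem~\cite{EG} yields $R_k(P_n)\le kn$. The coefficient was lowered to $k-\frac{k}{16k^3+1}$ by S\'ark\"ozy~\cite{S}, to $k-\frac14$ by Davies, Jenssen and Roberts~\cite{DJR}, and to $k-\frac12$ by Knierim and Su~\cite{KS}. It has been conjectured that~\eqref{eq:lower} is asymptotically sharp for $k\ge3$; see~\cite[Section~5]{Chen} for a recent statement of the problem and its status.

\paragraph{Contribution.} We close the gap for five to ten colors. Like Knierim and Su, we compare the number of edges with the Erd\H{o}s--Gallai bound and distribute the loss over the vertices. To reach $k-1$ one also needs a sharp estimate for the pairs of vertices that could be covered by several colors. We record these pairs in a nonnegative matrix. It has few positive eigenvalues, for the same reason as in the theorem of Graham and Pollak~\cite{GP}, so its diagonal forces its row sums to be large. The resulting inequality is tight for both of the colorings above.

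\begin{theorem}\label{thm:main}
Let $5\le k\le10$ and $\varepsilon>0$. There are $\delta>0$ and $n_0$ such that, for even $n>n_0$, every $k$-colored graph $G$ with $v(G)>(k-1+\varepsilon)n$ and $e(G)\ge(1-\delta)\binom{v(G)}2$ contains a monochromatic connected matching with $n/2$ edges.
\end{theorem}

The regularity method and~\eqref{eq:lower} turn this into the following asymptotic values.

\begin{theorem}\label{thm:cycles}
For $5\le k\le10$ and even $n$ we have $R_k(C_n)=(k-1+o(1))n$.
\end{theorem}

Since $P_n$ lies in an even cycle of length $n$ or $n+1$, the same holds for paths.

\begin{cor}
For $5\le k\le10$ we have $R_k(P_n)=(k-1+o(1))n$.
\end{cor}

\paragraph{Outline.} Section~\ref{sec:methods} introduces a weighted version of the problem and our loss function. Section~\ref{sec:main} derives the main theorem from the lemmas stated there. The structural lemmas are proved in Section~\ref{sec:structure} and the estimates on the loss in Section~\ref{sec:loss}. Section~\ref{sec:conclusion} explains where the restriction on $k$ enters.

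\section{Methods}\label{sec:methods}

We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and $y_+=\max\{y,0\}$. The upper bound in Theorem~\ref{thm:cycles} follows from Theorem~\ref{thm:main} and the next lemma with $c=k-1$.

\begin{lemma}[\cite{FL}; Lemma 8 in~\cite{LSS}]
Let $c>0$. Suppose that for every $\varepsilon>0$ there are $\delta>0$ and $n_0$ such that, for even $n>n_0$, every $k$-colored graph $G$ with $v(G)>(1+\varepsilon)cn$ and $e(G)\ge(1-\delta)\binom{v(G)}2$ has a monochromatic connected matching with $n/2$ edges. Then $R_k(C_n)\le(c+o(1))n$ for even $n$.
\end{lemma}

\subsection{Structure}

We start from a consequence of the Tutte--Berge formula.

\begin{lemma}[Lemma 3 in~\cite{KS}]\label{lem:KS}
Let $n$ be even. The vertex set of a connected graph without a matching of $n/2$ edges has a partition $S\cup Q\cup I$ such that $2|S|+|Q|\le n-1$, the set $I$ is independent, and each vertex of $Q$ has at most one neighbor in $I$.
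\end{lemma}

Scaling by $n$ leads to the following weighted problem; related reductions appear in~\cite{BLS,Letzter}.

\begin{defi}
A \emph{$k$-system} consists of a finite set $V$ with weights $x_v>0$ and, for each of $k$ colors, a partition of $V$ into \emph{blocks}. Each block $B$ is split into its \emph{center} $S$, its \emph{core} $Q$ and its set of \emph{leaves} $I$. For $Y\subseteq V$ we write $|Y|=\sum_{v\in Y}x_v$, and we put $s=|S|$, $q=|Q|$, $\iota=|I|$. Two vertices of $B$, possibly equal, are \emph{joined} in the color of $B$ if one of them lies in $S$ or both lie in $Q$. We require that
\begin{enumerate}
\item $2s+q\le1$ for every block, and
\item any two vertices, possibly equal, are joined in some color.
\end{enumerate}
\end{defi}

\begin{theorem}\label{thm:system}
For $5\le k\le10$, every $k$-system has $|V|\le k-1$.
\end{theorem}

A block with $B=Q$ is a \emph{clique}. If all blocks are cliques, Theorem~\ref{thm:system} is the bound of Gy\'arf\'as~\cite{Gy} and F\"uredi~\cite{F} on monochromatic components.

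From now on we fix $5\le k\le10$ and suppose that there is a $k$-system of weight
\[N=k-1+\eta,\qquad \eta>0 .\]
In any one color, a leaf is joined to weight $s\le1/2$ and a core vertex to weight $s+q\le1-s$.

\begin{defi}
Let $\sigma(v)$ be the number of centers containing $v$. The vertex $v$ is
\begin{enumerate}
\item \emph{centerless} if $\sigma(v)=0$,
\item \emph{thin} if $\sigma(v)=1$ and it lies in at most one core,
\item a \emph{hub} if $\sigma(v)=1$ and it lies in no core (so hubs are thin),
\item a \emph{double} if $\sigma(v)=2$ and it lies in no core.
\end{enumerate}
A block whose center contains a hub is a \emph{hub block}, and its color is a \emph{hub color}.
\end{defi}

\begin{lemma}\label{lem:normal}
We may assume the following.
\begin{enumerate}
\item Blocks of weight at most $1$ are cliques, and all other blocks have $s>0$. Two cliques of the same color have total weight greater than $1$.
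\item A hub is the only vertex of its center. No two hubs lie in each other's hub blocks.
\item Every block that is neither a clique nor a hub block has $q=0$ or $q=1-2s$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:thin}
In such a system the following hold.
\begin{enumerate}
\item In each color at most one center contains thin vertices, and its block has weight greater than $3/2$. In particular, a hub color $i$ has a unique hub $a_i$. We denote its hub block by $H_i$ and put $U_i=V\setminus H_i$.
\item Every vertex of $U_i$ lies in the center of a block containing $a_i$. Hence $|U_i|\le(k-1)/2$.
\item Let $w\ne a_i$ lie in a center of the hub color $i$. Then $\sigma(w)\ge2$. If $\sigma(w)=2$, then the color $l$ of its other center is not a hub color.
\item Suppose moreover that $w$ is a double, and let $B$ be its block of color $l$. Then $|B|>N/(k-1)$, and $B$ contains every vertex whose only center has color $l$.
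\end{enumerate}
\end{lemma}

Both lemmas are proved in Section~\ref{sec:structure}.

\subsection{Loss Function}

To each block $B$ we attach two quadratic forms on $\mathbb R^V$, whose sum covers the pairs joined in $B$. The form $A_B$ accounts for $\rho_B$ positive eigenvalues, and $P_B$ is positive semidefinite. Their choice depends on the \emph{type} of $B$, which we define first.

A color is \emph{degenerate} if it consists of a hub block and one clique of weight less than $1/5$. In any other color, a clique of weight less than $1/5$ is called a \emph{remainder}. Each color has at most one remainder. Let $\kappa_i$ be the number of blocks of color $i$ that are neither hub blocks nor remainders.

Let $B$ be a block of color $i$ that is neither a clique nor a hub block. If $q=0$, or if $B$ is the only block of its color apart from a possible remainder, we call $B$ a \emph{star} and give it type~(a). Otherwise $q=1-2s$. If $s\le1/5$, then $B$ has type
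\[
\text{(c) if }\iota>\tfrac7{30},\qquad
\text{(d) if }\iota\le\tfrac7{30}\text{ and }\kappa_i\ge2,\qquad
\text{(e) if }\iota\le\tfrac7{30}\text{ and }\kappa_i=1 .
\]
For $s>1/5$ we use one of three rules, to be selected in Section~\ref{sec:main}.
\begin{description}
\item[Rule 1.] Type (b) if $\iota\le2s$. Otherwise type (c) if $s\le0.36$, and type (a) if $s>0.36$.
\item[Rule 2.] Type (b).
\item[Rule 3.] Type (c) if $s\le0.31$ and $\iota>0.43$. Otherwise type (b).
\end{description}
Type (e) occurs only in a hub color $i$, and then $|U_i|<1+\frac7{30}+\frac15<1.44$.

Write $z_Y=\sum_{v\in Y}z_v$ for $z\in\mathbb R^V$. The table lists the forms and gives each vertex a \emph{role} in each color. The sets $S'$ and $B'$ are defined below.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|c|lll}
type & $A_B(z)$ & $P_B(z)$ & $\rho_B$ & $S$ & $Q$ & $I$\\\hline
remainder & $\frac23z_{S'}z_{B'}$ & $z_B^2$ & 0 & & free & \\
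other clique & $z_B^2$ & $0$ & 1 & & full & \\
hub block & $2z_Sz_B$ & $z_Q^2$ & 1 & hub & free & plain\\
(a) & $z_B^2-(z_Q+z_I)^2$ & $z_Q^2$ & 1 & central & free & plain\\
(b) & $z_B^2-(\frac12z_Q+z_I)^2$ & $\frac14z_Q^2$ & 1 & central & half & plain\\
(c) & $z_B^2-(z_Q+z_I)^2+z_Q^2$ & $0$ & 2 & central & full & plain\\
(d) & $(z_S+z_Q)^2$ & $\frac1{s\iota}(\iota z_S+sz_I)^2$ & 1 & central & full & loose\\
(e) & $(z_S+z_Q+\frac12z_I)^2$ & $\frac1{2s\iota}(\iota z_S+sz_I)^2$ & 1 & central & full & plain
\end{tabular}
\end{center}
The role of $v$ in color $i$ determines two numbers $\gamma_i(v)$ and $\psi_i(v)$. The first is a contribution to a diagonal entry. The second is an amount of loss that the block passes to $v$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccccccc}
 & central & hub & full & half & plain & loose & free\\\hline
$\gamma$ & $1$ & $2$ & $1$ & $3/4$ & $0$ & $-1/2$ & $0$\\
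$\psi$ & $0.1$ & $-0.1$ & $-0.2$ & $-0.1$ & $0$ & $0.45$ & $0.7$
\end{tabular}
\end{center}
We make three modifications.
\begin{enumerate}
\item In a remainder of color $i$, the free role has $(\gamma,\psi)=(-\frac12,0.8)$ if $\kappa_i\ge2$, and $(\gamma,\psi)=(-1,0.8)$ if $\kappa_i=1$.
\item Let $B$ be a remainder with $\kappa_i=1$. A vertex of $B$ is \emph{adjusted} if its other roles are one central role, one further role that is central, full or half, and plain roles. It receives $(\gamma,\psi)=(-\frac49,\frac7{15})$ instead. The set $B'$ consists of the adjusted vertices of $B$. The set $S'$ is the center of the hub block of color $i$ if there is one, and otherwise the center of the unique star of color $i$. For remainders with $\kappa_i\ge2$ we put $A_B=0$.
\item If a centerless vertex has a full role, we add $\chi(s+q)$ to its $\psi$, where
\[\chi(g)=(1-g)\Bigl(1-\frac4{5g}\Bigr)_+\le0.012\qquad(0<g\le1).\]
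\end{enumerate}

Let $M_i$ be the symmetric matrix of $\sum_B(A_B+P_B)$, the sum being over the blocks of color $i$. Its entries are nonnegative, and they are at least $1$ on pairs joined in color $i$. So, with $J$ the all-ones matrix, the \emph{overlap matrix} $O=\sum_iM_i-J$ has nonnegative entries. Put
\[d(v)=\sum_{u\in V}O_{uv}x_u,\qquad y(v)=\sum_{i=1}^k\gamma_i(v)-1 .\]
Since $O_{vv}\ge y(v)$, we have $d(v)>0$ whenever $y(v)>0$.

\begin{defi}
The \emph{loss} of a vertex $v$, and of a block $B$ of color $i$, are
\begin{align*}
F(v)&=d(v)+\frac{y(v)_+}{5d(v)}+\sum_{i=1}^k\psi_i(v)-\frac{4-\eta}5,\\
F(B)&=|B|-A_B(x)-P_B(x)-\frac{\rho_B}5-\sum_{v\in B}x_v\psi_i(v),
\end{align*}
where $0/0=0$. The \emph{total loss} is $\Sigma=\sum_vx_vF(v)+\sum_BF(B)$.
\end{defi}

The next three lemmas hold under each of the rules, and are proved in Section~\ref{sec:loss}. The first contains the eigenvalue argument.

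\begin{lemma}\label{lem:total}
We have
\begin{equation}\label{eq:trace}
\sum_{v\in V}\frac{x_v\,y(v)_+}{d(v)}\le\sum_B\rho_B-k+1,
\end{equation}
and consequently $\Sigma<0$.
\end{lemma}

\begin{lemma}\label{lem:blocks}
A clique has $F(B)\ge0$, except that in a degenerate color a clique of weight $\mu$ has $F(B)\ge-(1-\mu)(0.2-\mu)$. For the other blocks,
\[
F(B)\ge\begin{cases}
(1-2s)(s/2+\iota-0.9)-s^2+0.2s&\text{for a hub block},\\
(1-2s)(s/2+\iota-0.2)-0.7q&\text{for type (a)},\\
q(s/2-0.1)&\text{for type (b)},\\
q(s/2+\iota)-0.2-s(0.2-s)_+&\text{for type (c)},\\
-0.014&\text{for type (e)}.
\end{cases}
\]
All blocks of types (a)--(d) have $F(B)\ge0$, and stars have $F(B)\ge(1-2s)/2$.
\end{lemma}

\begin{lemma}\label{lem:vertices}
The losses of the vertices satisfy the following bounds.
\begin{enumerate}
\item Thin vertices have $F(v)\ge-0.026$, and doubles have $F(v)\ge0.294$.
\item All other vertices with $\sigma(v)\ge1$ have $F(v)\ge0.16+0.3(\sigma(v)-1)$.
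\item A centerless vertex is a leaf in at most one color. If it has a free role, then $F(v)\ge0.16$.
\item Under Rule 1, a centerless vertex has $F(v)\ge0$, and $F(v)\ge0.1$ if it is a leaf in some color.
\end{enumerate}
\end{lemma}

\subsection{Hubs}

The main negative contribution to $\Sigma$ comes from hubs of weight close to $1/2$. A hub, and also its color, is \emph{heavy} if the hub has weight greater than $0.43$.

\begin{lemma}\label{lem:hubs}
Let $a=a_i$ be a hub of weight $s$.
\begin{enumerate}
\item If $a$ is not heavy, then $F(H_i)$ plus all negative losses of other blocks of color $i$ is at least $0.1+1.5s-4s^2\ge0$.
\item If $a$ is heavy and $\omega=\sum_{w\ne a}O_{aw}x_w$, then
\[sF(a)+F(H_i)\ge\max\{-0.15,\ 0.3\,\omega-0.168\}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
In $H_i$ we have $\iota\ge N-|U_i|-(1-s)$, so Lemma~\ref{lem:blocks} gives
\[F(H_i)\ge0.1+1.5s-4s^2+(1-2s)(N-|U_i|-2).\]
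The last term is nonnegative by Lemma~\ref{lem:thin}(2). Let $s\le0.43$. If color $i$ has a block of type (e), this term is at least $0.14\cdot0.56>0.014$. If the color is degenerate, it is at least $0.14\cdot1.8>0.2$. This proves (1).

A heavy hub is too heavy to be a leaf of a block of type (d) or (e). So its other roles are plain, $y(a)=1$ and $d:=d(a)=s+\omega$. Thus $F(a)\ge d+\frac1{5d}-0.9$. By convexity this is at least $0.2(d-\frac12)\ge0.2(s-\frac12)$, whence
\[sF(a)+F(H_i)\ge0.1+1.4s-3.8s^2\ge-0.15 .\]
Also $sF(a)-0.3\,\omega\ge(s-0.3)d+\frac s{5d}-0.6s$, and therefore
\[sF(a)+F(H_i)-0.3\,\omega\ge2\sqrt{s(s-0.3)/5}+0.1+0.9s-4s^2 .\]
The right side is concave on $[0.43,0.5]$ and exceeds $-0.168$ at both ends.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

We first pass from graphs to systems.

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:system}]
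Let $\varepsilon<1$, let $\delta$ be small and $n$ large, and suppose that $G$ is a counterexample. By averaging over induced subgraphs we may assume $v(G)=\lceil(k-1+\varepsilon)n\rceil\le kn$.

In each color, split every component with more than $n$ vertices as in Lemma~\ref{lem:KS} and delete its edges between $Q$ and $I$. At most $k^2n$ edges are deleted in total. Group the other components into sets of at most $n$ vertices, at most one of which has size at most $n/2$, and regard these sets as cliques. Each color now has at most $2k+1$ blocks.

Classify the vertices by their block and part in every color. There are at most $K=(6k+3)^k$ classes. Discard those with fewer than $\varepsilon n/(2K)$ vertices. At most $\delta k^2n^2+k^2n$ pairs are non-edges, so there is an edge inside each remaining class and between any two of them. Giving a class with $m$ vertices the weight $m/n$, we obtain a $k$-system of weight at least $k-1+\varepsilon/2$. This contradicts Theorem~\ref{thm:system}.
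\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
Take a system of weight $N>k-1$ as in Lemma~\ref{lem:normal}. We show that $\Sigma\ge0$ under a suitable rule, contrary to Lemma~\ref{lem:total}.

A color that is not heavy is \emph{light} if one of its centers contains a thin vertex, and \emph{empty} otherwise. Let $p$, $t$ and $e$ be the numbers of heavy, light and empty colors, so that $p+t+e=k$. Let $X$ be the union of the $t$ centers of light colors that contain thin vertices, so $|X|\le t/2$. Let $V'$ be $V$ without the heavy hubs, and put
\[W=\sum_{v\in V'}x_vF(v).\]
In each light hub color we move all negative block losses to the hub block, whose loss remains nonnegative by Lemma~\ref{lem:hubs}(1).

A block is \emph{wide} if $\iota>0.43$. Every block that has a heavy hub as a leaf is wide. A heavy color $i$ is \emph{narrow} if it has no wide block inside $U_i$. In that case $H_i$ contains all other heavy hubs, so $a_i\in U_j$ for every other heavy color $j$ by Lemma~\ref{lem:normal}(2). Hence at most one color is narrow. A heavy color that is degenerate or has a block of type (e) is narrow.

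For a wide block $B$, let $g(B)=1/2$ if it has type (b), and $g(B)=s$ otherwise. This is the value of $M_jx$ at a leaf of $B$, where $j$ is the color of $B$.

\begin{claim}\label{cl:wide}
Let $B$ be a wide block that is not the hub block of a heavy color.
\begin{enumerate}
\item Under Rules 1 and 2 we have $F(B)+0.3g(B)\ge0.1$.
\item Under Rule 2 we have $F(B)+0.3g(B)\ge0.15$, unless $B$ is a hub block.
\item Under Rule 3 we have $F(B)+0.134s\ge0.062$ and $F(B)+0.2s\ge0.082$, unless $B$ is a hub block.
\end{enumerate}
\end{claim}

\begin{proof}
For stars, all bounds follow from $F(B)\ge(1-2s)/2$. For type (c) with $s\le0.2$, they follow from $F(B)\ge0.23-0.56s$. For hub blocks use Lemma~\ref{lem:hubs}(1). For type (b), parts (1) and (2) follow from $g(B)=1/2$.

Two possibilities remain under Rule 1. Type (c) with $0.2<s\le0.36$ and $\iota>2s$ gives $F(B)+0.3s\ge2.8s-5s^2-0.2\ge0.16$. Type (a) with $s>0.36$ gives $0.3s>0.1$.

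Under Rule 3 we have $F(B)\ge0.23-0.36s-s^2$ for $0.2<s\le0.31$, and $F(B)\ge(1-2s)(s/2-0.1)$ for $s>0.31$. Both expressions are concave, and (3) holds at the ends of the two intervals.
\end{proof}

\begin{claim}\label{cl:W}
Let $p\ge2$. Under each rule, every $v\in V'$ satisfies
\[F(v)\ge F_0(v):=0.16-0.186\cdot\mathbf 1_X(v),\]
and
\[\sum_{v\in V'}x_vF_0(v)\ge W_0:=0.08(k+e-2)-0.013t .\]
If $p\ge3$, there are no centerless vertices. If $e=0$ and $t\le1$, then $W\ge0.15p\ge0.6$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:thin}(2), a centerless vertex lies in every hub block. It is a leaf of at most one of them, so it has a free role. The bound $F\ge F_0$ now follows from Lemma~\ref{lem:vertices}, and the bound on the sum from $|V'|\ge k-1-p/2$. If $p\ge3$, a centerless vertex would be joined to weight at most $3\cdot0.57+k-3<N$.

If $p=k$, then $\sigma\ge3$ on $V'$ by Lemma~\ref{lem:thin}(3), so $W\ge0.76(k/2-1)\ge0.15p$.

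Let $e=0$ and $t=1$. Let $l$ be the light color and fix a thin vertex $v\in X$. By Lemma~\ref{lem:thin}(3) and (4), all doubles lie in $X$. So a vertex $u\in V'\setminus X$ with $F(u)<0.46$ has only one center, of color $l$. It can be joined to $v$ only through the core containing $v$, which has some heavy color $i$. If this core were in $U_i$, then Lemma~\ref{lem:thin}(2) would put $a_i$ into two different blocks of color $l$. So it is the core of $H_i$, which has weight at most $0.14$. As $|V'|\ge p/2$ and $p\ge4$, we get
\[W\ge0.46\cdot\tfrac p2-0.486\cdot\tfrac12-0.3\cdot0.14=0.23p-0.285\ge0.15p.\qedhere\]
\end{proof}

We now distinguish four cases.

\begin{case}[$p\le1$ and no heavy color is degenerate]
We use Rule 1. Call a block \emph{large} if its center contains a thin vertex. Such a block has weight greater than $3/2$, so it is a hub block or has type (a) or (c). For type (c) we have $s\le0.36$ and $\iota>\frac12+s$, whence $F(B)\ge q(1.5s+0.5)-0.21\ge0.16q$. We use this to raise the loss of each vertex in its core by $0.16$. Now every centerless vertex in the core of a large block has loss at least $0.16$.

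Let $T$ be the set of thin vertices in $V'$. If $p=0$, let $Z$ be the set of centerless vertices in no large block. If $p=1$, let $Z$ be the set of centerless vertices that are leaves of the heavy hub block and lie in no other large block. A vertex of $T$ can be joined to a vertex of $Z$ only through a common core. So if $T$ and $Z$ are nonempty, then $T$ is covered by $j$ cores of different colors, each containing $Z$, where $1\le j\le k$. In particular, $|Z|\le1$ and $|T|\le j(1-|Z|)$.

Let $p=0$. If $T=\emptyset$, all losses are nonnegative. Otherwise $|Z|\le1-|T|/k$ and $|T|\le k/2$, and all vertices outside $T\cup Z$ have loss at least $0.1$. Hence
\[\Sigma\ge0.1\bigl(k-2-|T|+|T|/k\bigr)-0.026|T|\ge0.037k-0.15>0 .\]

Let $p=1$. Vertices of $Z$ have loss at least $0.1$, and those of $V'\setminus(T\cup Z)$ at least $0.16$. The heavy hub and all blocks contribute at least $-0.15-0.014$ together. If $T=\emptyset$, then $\Sigma\ge0.1(k-1.5)-0.164>0$. Suppose $T\ne\emptyset$. If $|Z|>1/4$, take $z\in Z$. Under Rule 1 it has $(M_ix)_z\le1$ for all $i$, and $(M_ix)_z\le1/2$ in the heavy color. Thus $(j-1)|Z|\le d(z)\le1/2$, so $j\le2$ and $|T|\le3/2$. If $|Z|\le1/4$, we use $|T|\le(k-1)/2$. Either way $0.186|T|+0.06|Z|\le0.093(k-1)+0.015$, and
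\[\Sigma\ge0.16(k-1.5)-0.186|T|-0.06|Z|-0.164\ge0.067k-0.326>0 .\]
\end{case}

\begin{case}[$p\ge2$ and no color is narrow]
We use Rule 3. Here $\Sigma\ge W-0.15p$, so Claim~\ref{cl:W} settles $e=0$, $t\le1$.

For each heavy color $i$ choose a wide block $B_i\subseteq U_i$ of that color. Let $\alpha(w)$ be the number of these blocks with $w$ in the center. If $\alpha(w)\ge1$, Lemma~\ref{lem:thin}(3) gives $\sigma(w)\ge2$ and $\alpha(w)\le\frac32(\sigma(w)-1)$. By Lemma~\ref{lem:vertices}, the inequality
\[F(w)\ge F_0(w)+r\alpha(w)\qquad(w\in V')\]
therefore holds with $r=0.134$. It holds with $r=0.2$ if every double with $\alpha=1$ lies in $X$. Summing over $V'$ and using Claim~\ref{cl:wide}(3), we obtain respectively
\begin{align}
\Sigma&\ge W_0-0.088p=0.067t+0.16(e-1)-0.008p,\label{eq:first}\\
\Sigma&\ge W_0-0.068p=0.067t+0.16(e-1)+0.012p.\label{eq:second}
\end{align}
If $e\ge1$ and $t+e\ge2$, then $p\le8$ and~\eqref{eq:first} is positive. If $e=0$ and $t\ge2$, then~\eqref{eq:second} applies by Lemma~\ref{lem:thin}(4), and it is positive because $p+t\ge5$.

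It remains to treat $e=1$, $t=0$, where $p=k-1\ge4$. If there is no double,~\eqref{eq:second} applies. Otherwise let $l$ be the empty color. Every $w\in V'$ with $F(w)<0.46$ has a center of color $l$, and it is a double or has $\sigma(w)=1$. We apply Lemma~\ref{lem:thin}(4). If all doubles lie in one center of color $l$, this center contains all such $w$, and $W\ge0.23p-0.15$. If not, then no vertex of $V'$ has $\sigma=1$, and the doubles lie in at most $k-2=p-1$ centers of color $l$. Then $W\ge0.23p-0.083(p-1)$. In both cases $W\ge0.15p$.
\end{case}

\begin{case}[$p\ge2$ and color $i$ is narrow but not degenerate]
We use Rule 2. Let $a=a_i$. For each other heavy color $j$, let $B_j\subseteq U_j$ be the block of color $j$ containing $a$. Let $\alpha(w)$ count the $B_j$ with $w$ in the center, and let $\alpha'(w)$ count those of type (b) with $w$ in the core. For $w\in V'$ we have
\begin{equation}\label{eq:O}
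O_{aw}\ge\nu(w)+\tfrac12\alpha'(w),\qquad\text{where }\nu(w)=\bigl(\alpha(w)+\mathbf 1_{H_i}(w)-1\bigr)_+ .
\end{equation}
Let $L$ be the set of doubles in $U_i\setminus X$ with $\alpha=1$. We claim that
\begin{equation}\label{eq:pay}
F(w)+0.3\,\nu(w)\ge F_0(w)+0.3\,\alpha(w)-0.166\cdot\mathbf 1_L(w).
\end{equation}
If $\alpha(w)=0$ or $w\in H_i$, this is the bound $F\ge F_0$. Otherwise $\sigma(w)\ge2$, and we need $F(w)\ge0.46-0.186\cdot\mathbf 1_X(w)-0.166\cdot\mathbf 1_L(w)$, which holds by Lemma~\ref{lem:vertices}.

Sum~\eqref{eq:O} and~\eqref{eq:pay} over $V'$. With $\omega$ as in Lemma~\ref{lem:hubs}, this gives
\[W+0.3\,\omega\ge W_0+0.3\sum_jg(B_j)-0.166|L| .\]
By Claim~\ref{cl:wide}(2), each $B_j$ makes up for the $-0.15$ contributed by $a_j$ and $H_j$. Using the second bound of Lemma~\ref{lem:hubs}(2) for $a$, allowing for one block of type (e), and noting that $t\le k-2-e$, we get
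\[\Sigma\ge W_0-0.168-0.014-0.166|L|\ge0.067(k-2)+0.093e-0.182-0.166|L| .\]
By Lemma~\ref{lem:thin}(3) and (4), the second center of a vertex in $L$ has an empty color. If $e=0$, then $L=\emptyset$ and $\Sigma>0$. In general, $L$ consists of leaves of blocks of color $i$ inside $U_i$. These blocks have weight greater than $1$, so there are at most $(k-2)/2$ of them, and none is wide. Hence $0.166|L|\le0.036(k-2)$, and for $e\ge1$ we obtain $\Sigma\ge0.031(k-2)-0.089>0$.
\end{case}

\begin{case}[a heavy color $i$ is degenerate]
We use Rule 1 if $p=1$ and Rule 2 otherwise. Let $\mu=|U_i|<0.2$. For every $j\ne i$, let $B_j$ be the block of color $j$ containing $a_i$. It is wide and, as color $i$ is narrow, not the hub block of a heavy color. The hub $a_i$ has $\omega=\sum_{j\ne i}g(B_j)-\mu$. Since $0.3\mu+(1-\mu)(0.2-\mu)\le0.2$, Lemmas~\ref{lem:blocks} and~\ref{lem:hubs} and Claim~\ref{cl:wide} give
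\[\Sigma\ge W+0.1(k-p)-0.368 .\]
If $p=1$, all centerless vertices lie in $H_i$, so every vertex that is not thin has loss at least $0.1$. Then $W\ge0.1(k/2-1)-0.013(k-1)>0$, and $\Sigma>0$. Let $p\ge2$. If $e=0$ and $t\le1$, then $W\ge0.6$. Otherwise $e\ge1$ or $t\ge2$, and $W\ge W_0$ gives $\Sigma\ge0.087t+0.18e-0.128>0$.
\end{case}

These cases cover all possibilities, so Lemma~\ref{lem:total} is contradicted.
\end{proof}

\section{Proof of Lemmas~\ref{lem:normal} and~\ref{lem:thin}}\label{sec:structure}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
Every vertex is joined to itself, so it has weight at most $1$ and is not a leaf in all colors. A vertex that is a leaf in $k-1$ colors is a hub, since otherwise it is joined to weight at most $1+(k-1)/2<N$. The changes to the blocks below create no leaves, and therefore no hubs.

Among the systems of weight $N$ choose one with the fewest vertices. If a hub shared its center with another vertex, we could delete that vertex and add its weight to the hub. So every hub is alone in its center.

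If two hubs lie in each other's hub blocks, remove one from the block of the other and make it a one-vertex clique of that color. The two hubs are still joined in the other color, and no further pair is lost. Repeat this as long as possible. Next, split off the leaves of all blocks with empty center as one-vertex cliques. Turn all blocks of weight at most $1$ into cliques, and merge cliques of the same color as long as their total weight is at most $1$. This gives (1) and (2).

Finally, in each block that is neither a clique nor a hub block, move vertices from the core to the center until $q=0$ or $2s+q=1$. If necessary, first split a vertex into two copies that share its weight. This gives (3) and preserves (1) and (2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
(1) Outside the color of its center, a thin vertex is joined to weight at most $1+(k-2)/2$. So its block in that color has weight at least $N-k/2>3/2$.

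Suppose that thin vertices $v,v'$ lie in different centers of color $j$. As they are joined, they lie in the core of a common block $B$ of another color, and they are leaves in the remaining $k-2$ colors. Every vertex is joined to $v$ or to $v'$ in a color other than $j$. Hence it lies in the center or core of $B$, or in one of at most $2(k-2)$ further centers. This gives $N\le k-1$, a contradiction.

(2) A vertex of $U_i$ is joined to $a_i$ in one of the $k-1$ colors in which $a_i$ is a leaf.

(3) We have $w\in U_i$, so by (2) it lies in the center of a block $B\ni a_i$ of a color $l\ne i$. Suppose that $\sigma(w)=2$ and $l$ is a hub color. Then $B\ne H_l$, so $a_i\notin H_l$. By symmetry $a_l\notin H_i$, and the two hubs are not joined, a contradiction.

(4) The vertices $a_i$ and $w$ both lie in $B$, and they lie in different blocks of color $i$. So every vertex outside $B$ is joined to one of them in a color other than $i$ and $l$. In those colors both are leaves. Thus $V\setminus B$ is covered by $2(k-2)$ centers whose colors differ from $l$. This proves the second assertion and gives $|B|\ge N-(k-2)>N/(k-1)$.
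\end{proof}

\section{Proof of Lemmas~\ref{lem:total}, \ref{lem:blocks} and~\ref{lem:vertices}}\label{sec:loss}

\begin{proof}[Proof of Lemma~\ref{lem:total}]
For each block $B$ that is not a remainder we define a linear form $b_B$. It is $z_S+z_Q$ for type (d), $z_S+z_Q+\frac12z_I$ for type (e), and $z_B$ otherwise. If a remainder $R$ has a set $R'$ of adjusted vertices, we add $A_R$ to the form $A_B$ of the block with center $S'$, and add $\frac13z_{R'}$ to $b_B$. If this block is a star, its form becomes $2z_Sb_B-z_S^2$.

Now $A_B=2z_Sb_B$ for hub blocks. All other blocks that are not remainders satisfy $A_B\le b_B^2$, provided that $z_Q=0$ in the case of type (c). For each color $i$ put $r_i=z_V-\sum_Bb_B$. The coefficient of $z_v$ in $r_i$ is $2/3$ for adjusted vertices, $1$ for the other vertices of the remainder and for leaves of type (d), $1/2$ for leaves of type (e), and $0$ otherwise.

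Let $\mathcal Y\subseteq\mathbb R^V$ be the subspace defined by the following conditions:
\begin{itemize}
\item $z_V=0$, and $z_Q=0$ for every block of type (c);
\item in each color $i$, the forms $b_B$ of the $\kappa_i$ blocks other than the hub block and the remainder, and the form $z_S$ of the hub block if there is one, take a common value $\tau_i$.
\end{itemize}
The values $\tau_i$ are not prescribed, so $\mathcal Y$ has codimension at most $\rho-k+1$, where $\rho=\sum_B\rho_B$. On $\mathcal Y$, the sum of the forms $A_B$ of color $i$ is at most
\[2\tau_i\sum_Bb_B-\kappa_i\tau_i^2=-2\tau_ir_i-\kappa_i\tau_i^2\le r_i^2/\kappa_i .\]
(If $\kappa_i=0$, the color has a single block and $r_i=0$, and we read the right side as $0$.)

Let $P$ be the matrix of the positive semidefinite form $\sum_BP_B+\sum_ir_i^2/\kappa_i$. We have shown that $O-P$ is negative semidefinite on $\mathcal Y$. Hence it has at most $\rho-k+1$ positive eigenvalues. The values of $\gamma$ were chosen so that $(O-P)_{vv}\ge y(v)$.

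Restrict all matrices to the vertices with $y(v)>0$, and let $D$ be the diagonal matrix with entries $d(v)/x_v$. As $O$ has nonnegative entries and $2z_uz_v\le\frac{x_v}{x_u}z_u^2+\frac{x_u}{x_v}z_v^2$, we have
\[z^{\mathsf T}(O-P)z\le z^{\mathsf T}Oz\le z^{\mathsf T}Dz .\]
So all eigenvalues of $D^{-1/2}(O-P)D^{-1/2}$ are at most $1$, and at most $\rho-k+1$ of them are positive. Taking the trace gives~\eqref{eq:trace}.

Finally, $\sum_vx_vd(v)=\sum_B\bigl(A_B(x)+P_B(x)\bigr)-N^2$ and $\sum_B|B|=kN$, and the terms $\psi$ cancel in $\Sigma$. Hence
\[\Sigma\le kN-N^2-\frac{k-1}5-\frac{(4-\eta)N}5=-\frac{\eta(4N-1)}5<0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
A remainder of weight $\mu$ has $A_B(x)\le|B'|/3$. Since $0.8-\frac7{15}=\frac13$, it has $F(B)\ge\mu-\mu^2-0.8\mu\ge0$. Any other clique has
\[F(B)\ge\mu-\mu^2-0.2+0.2\mu-\mu\chi(\mu)=(1-\mu)\bigl(\mu-0.2-(\mu-0.8)_+\bigr),\]
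which gives both claims about cliques.

For the other blocks, $s\le s+q\le1-s$ implies
\[|B|-(s+q)^2-2s\iota-0.2-0.1s\ge(1-2s)(s/2+\iota-0.2).\]
The amount by which $A_B(x)+P_B(x)$ exceeds $(s+q)^2+2s\iota$ is
\[
\begin{array}{c|c|c|c|c}
\text{hub block}&\text{(a), (c)}&\text{(b)}&\text{(d)}&\text{(e)}\\\hline
s^2&0&q\iota&2s\iota&(1-s)\iota+\iota^2/4
\end{array}
\]
In types (c) and (d) the terms $\chi$ total at most $q\chi(1-s)\le s(0.2-s)_+$. Blocks of type (e) contain no centerless vertices, by Lemma~\ref{lem:thin}(2). Inserting the values of $\psi$ and $\rho_B$ gives the stated bounds for hub blocks and types (a)--(c). For types (d) and (e), where $s\le0.2$ and $\iota\le7/30$, it gives respectively
\[F(B)\ge0.3s+\iota(0.55-4s)\ge0\qquad\text{and}\qquad F(B)\ge s(q/2-\iota)-\iota^2/4\ge-0.014 .\]

A star has $q=0$ and $\iota>1-s$, or else $\iota>N-1.2>2.8$. In both cases $F(B)\ge(1-2s)/2$. Other blocks of type (a) have $s/2+\iota>0.9$, and blocks of type (b) have $s>0.2$. For type (c) with $s\le0.2$, the bound equals $q\iota+0.3s-0.2\ge\frac1{30}-\frac s6\ge0$. For type (c) with $s>0.2$, it is at least $2.5sq-0.2>0$ under Rule 1, and at least $0.23-0.36s-s^2>0$ under Rule 3.
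\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vertices}]
Put $h(y)=2\sqrt{y_+/5}-y/5$ and $\beta=\psi+\gamma/5$. The AM--GM inequality gives
\begin{equation}\label{eq:h}
F(v)\ge h(y(v))+\sum_i\beta_i(v)-1 .
\end{equation}
Ignoring the terms $\chi\ge0$, the value of $\beta$ is $0.3$ for central roles, $0$ for full and plain roles, $0.05$ for half roles and $0.35$ for loose roles. For free roles it is $0.7$, except that it is $0.6$ when $\gamma=-1$ and $17/45$ for an adjusted vertex. We count the hub role as a central role plus a full role.

As $k\le10$, we have $y=y(v)\le9$, and so $h(y)\ge0$. The function $h$ is concave on $[0,9]$ with $h(9)>h(2)$. This gives the following bounds.
\[
\begin{array}{c|ccccccccc}
y\ge&1/4&11/36&1/2&5/9&3/4&1&3/2&7/4&2\\\hline
h(y)\ge&0.397&0.433&0.532&0.555&0.624&0.694&0.795&0.833&0.864
\end{array}
\]
Let $b$, $f$ and $m$ be the numbers of half, free and loose roles of $v$. If $\sigma(v)\ge1$, let $c+1$ be the number of central and full roles, and write the right side of~\eqref{eq:h} as $E+0.3(\sigma(v)-1)$. Then
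\[E\ge h(y)+0.05b+0.35m+\sum_{\text{free}}\beta-0.7,\qquad y=c+\tfrac34b-\tfrac12m+\sum_{\text{free}}\gamma .\]

(1) Here $c+b+f=1$, and $v$ is not adjusted. If $f=1$, then either $\beta=0.7$, or $\beta=0.6$ and $y\le-1$; in both cases $E\ge0$. If $f=0$ and $m\ge1$, then $m\ge2$ or $y\ge1/4$, and again $E\ge0$. If $f=m=0$, then $E\ge-0.006$ for $c=1$ and $E\ge-0.026$ for $b=1$. Doubles have $c=1$.

(2) Here $c+b+f\ge2$, and we need $E\ge0.16$. An adjusted vertex has $y=5/9$, or $y=11/36$ and $b=1$. So $E\ge0.483+\frac{17}{45}-0.7>0.16$. For the other vertices we distinguish four possibilities.
\begin{itemize}
\item If $f=m=0$, then $y\ge2$ or $(y,b)\in\{(\frac74,1),(\frac32,2)\}$, so $E\ge0.164$.
\item If $f=0$ and $m\in\{1,2\}$, then $y\ge1/2$ and $E\ge0.18$.
\item If $f=1$ and $m=0$, then either $\beta=0.7$ and $y\ge1/4$, or $\gamma=-1$. In the latter case $c+b\ge2$, as $v$ is not adjusted, so $y\ge1/2$. Thus $E\ge0.39$.
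\item Otherwise the free and loose roles contribute at least $0.95$, so $E\ge0.25$.
\end{itemize}

(3) A centerless vertex is joined to weight at most $1$ in each color, and to weight $N>k-1$ in total. So there is at most one color in which it is a leaf or lies in a remainder. If $f\ge2$, then~\eqref{eq:h} gives $F(v)\ge0.2$. Let $f=1$. If the free role is in a remainder, at least four roles are full or half, and $y\ge1$. Otherwise at least three are, and $y\ge3/4$. Hence $F(v)\ge0.624+0.6-1>0.16$.

(4) By (3) we may assume $f=0$. If $m=1$, then $y\ge3/2$ and $F(v)\ge0.795+0.35-1>0.1$. So let $m=0$. Put $g_i=(M_ix)_v$. Under Rule 1 we have $g_i\le1$ for all $i$, with $g_i\le1/2$ for a plain role and $g_i=s+q$ for a full role. Writing $d=d(v)$, we have
\[1-d=\eta+\sum_i(1-g_i),\qquad F(v)=(1-d)\Bigl(\frac y{5d}-1\Bigr)+\frac b{20}+\sum_{\text{full}}\chi(g_i)+\frac\eta5 .\]
At least four roles are full or half, so $y\ge3-b/4$ and $y\ge2$. The first term of $F(v)$ is therefore decreasing in $d$ on $(0,\frac12]$. So if $d\le1/2$, and in particular if $v$ is a leaf, then $F(v)\ge\frac y5-\frac12+\frac b{20}\ge0.1$.

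If $d>1/2$, all $k\ge5$ roles are full or half. Thus $y\ge4-b/4$ and
\[F(v)\ge(1-d)\Bigl(\frac4{5d}-1\Bigr)+\frac b{20}\Bigl(2-\frac1d\Bigr)+\sum_{\text{full}}\chi(g_i)+\frac\eta5 .\]
For $d\le4/5$ all terms are nonnegative. For $d>4/5$ we use $d\le g_i\le1$ to get
\[(1-d)\Bigl(1-\frac4{5d}\Bigr)\le\frac\eta5+\sum_i\chi(g_i).\]
Each half role contributes at most $0.012<\frac1{20}(2-\frac1d)$ to the last sum. Hence $F(v)\ge0$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For five to ten colors, the construction of Sun, Yang, Xu and Li is asymptotically optimal for paths and even cycles. Our proof does not cover $k=4$ or $k\ge11$.

The eigenvalue argument behind~\eqref{eq:trace} works for any number of colors. The restriction comes from the factor $1/5$ with which this inequality enters the loss function. With four colors, a centerless vertex can have negative loss. With more than ten, a vertex in one center and $k-1$ cores can have loss below $0.16$. Other factors might reach further values of $k$, but they change the balance between heavy hubs and doubles, which is already close in~\eqref{eq:first}.

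The argument gives no evidence that the coefficient remains $k-1$ for large $k$. It would be interesting to know how far beyond ten colors it does, and to find the exact values of $R_k(P_n)$ and $R_k(C_n)$ for large $n$ in the range treated here.

\end{document}
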